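# Global Convergence and Sample Complexity of Online Projections onto Reweighted $\ell_1$ Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The APWL1 algorithm estimates a sparse vector by projecting onto data-defined hyperslabs and onto an $\ell_1$ ball whose weights depend on the current estimate. Its known convergence theory assumes that the sets generated along the trajectory have a common point. We remove this assumption. For random inputs and bounded noise, the algorithm converges almost surely to the true vector from every initial point, provided that the radius of the ball exceeds an explicit sharp threshold. The threshold lies below the sparsity level $S$. With slowly varying weights, $\mathcal O(S\log(L/S)+\sqrt L)$ Gaussian measurements suffice in dimension $L$, and no choice of weights removes the term $\sqrt L$. With the original weights, convergence can take a time exponential in $L$.

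## 1. Introduction

Online sparse estimation seeks a vector with few nonzero entries from sequentially arriving measurements. Kopsinis, Slavakis and Theodoridis [1] combined the adaptive projected subgradient method (APSM) [2] with the reweighting rule of [3]. Their algorithm is known as APWL1. Its convergence theorem [1, Theorem 2] has four hypotheses:

- **(H1)** All but finitely many of the generated balls and hyperslabs have a nonempty intersection $\Omega$.
- **(H2)** The relaxation parameters stay in a compact subinterval of $(0,2)$.
- **(H3)** $\Omega$ has nonempty interior.
- **(H4)** The coefficients that combine the projections are bounded away from zero.

Since the balls depend on the estimates, (H1) and (H3) are assumptions on the trajectory itself. Moreover, (H3) fails whenever the hyperslabs determine the unknown vector. The theorem neither identifies the limit nor gives a rate.

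The extensions of the APSM to quasi-nonexpansive constraints [4], generalized thresholding [5] and bounded perturbations [6] retain a hypothesis of type (H1). The convergence of the iterates in [4, 6] uses a nonempty interior relative to a hyperplane. Almost sure convergence of a hyperslab-based APSM under bounded noise is studied in [7]. For one hyperslab per step and no ball, the optimal mean squared error $n^{-2}$ under uniform noise is due to [8, 9]. Linear rates are known for projected gradient methods with a fixed constraint [10, 11], for homotopy methods [12] and for reweighted least squares [13]. Online hard thresholding attains the optimal statistical rate by storing an $L\times L$ matrix [14]. To our knowledge, none of these results covers a ball that moves with the estimate.

This paper keeps only (H2) and places the remaining hypotheses on the data and the design parameters. The main difficulty is that the ball may exclude the true vector, so that projecting onto it may increase the error. The proofs use the Fejér inequalities of [2], the drift and reachability method for Markov chains [15], restricted convexity as in [10], and continuation as in [12, 13]. The new ingredients are a reachability argument for the moving ball and a localization lemma that holds down to the radius $S$.

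Sections 2–4 describe the problem, the algorithm and the balls. Section 5 states the global convergence theorem. Section 6 gives finite-time bounds, Section 7 gives lower bounds and examines the original weights, and Section 8 concludes. The proofs are in the Appendices.

## 2. Problem description

The measurements obey
$$y_n=x_n^\top h_*+v_n,\qquad x_n,\ h_*\in\mathbb R^L .$$
The support $\mathcal T$ of $h_*$ has cardinality $S\ge1$, and $a_i:=|h_{*,i}|$. We write $\|\cdot\|$ for the Euclidean norm, $\mathbb B(h,s)$ for a closed Euclidean ball, $P_C$ for the projection onto $C$, and $d(\cdot,C)$ for the distance to $C$. The letters $c,C$ also denote positive constants that may change from line to line.

Two input models are considered, as in [1].

1. **Signal reconstruction:** the vectors $x_n$ are i.i.d.
2. **System identification:** $x_n=[\xi_n,\dots,\xi_{n-L+1}]^\top$, with i.i.d. scalars $\xi_n$.

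The *input* at time $n$ is $x_n$ or $\xi_n$, respectively. The *datum* at time $n$ is the input together with $v_n$.

## 3. Algorithmic framework

Fix $\epsilon\ge0$, $\delta>0$, $\epsilon''\in(0,1]$ and a window length $q\ge1$. Define
$$H_j:=\{u:\ |x_j^\top u-y_j|\le\epsilon\},\qquad B_t(h):=\Big\{u:\ \sum_{i=1}^L\frac{|u_i|}{|h_i|+t}\le\delta\Big\}.$$
Let $\mathcal J_n:=\{n-q+1,\dots,n\}$. We start when the first window is full, so $h_n$ uses $n+q-1$ measurements. For positive coefficients $\omega_j^{(n)}$ with sum one, put
$$g_n(h):=\sum_{j\in\mathcal J_n}\omega_j^{(n)}(h-P_{H_j}h),\qquad \mathcal M_n:=\frac{\sum_{j\in\mathcal J_n}\omega_j^{(n)}d^2(h_n,H_j)}{\|g_n(h_n)\|^2},$$
with $\mathcal M_n:=1$ if $g_n(h_n)=0$.

**Algorithm (APWL1 [1]).** Given $h_0$ and positive numbers $\epsilon'_n$, set $B_n:=B_{\epsilon'_n}(h_n)$ and
$$z_n:=h_n-\mu_n g_n(h_n),\qquad h_{n+1}:=P_{B_n}z_n,\qquad \mu_n=\lambda_n\mathcal M_n,\quad\lambda_n\in[\epsilon'',2-\epsilon''].$$

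The parameters $\lambda_n$ and $\omega_j^{(n)}$ may be any measurable functions of the data up to time $n$. The error is $e_n:=h_n-h_*$. The choice made in [1] for time-invariant systems is $\delta=S$ and $\epsilon'_n=\epsilon'+1/(n+1)$.

## 4. Geometry of the weighted balls

The vector $h_*$ belongs to $B_t(h_*)$ exactly when $\delta$ is at least
$$\delta_*(t):=\sum_{i\in\mathcal T}\frac{a_i}{a_i+t}<S .$$
For $\delta\ge S$, define
$$\psi(t):=\delta-\delta_*(t)=\delta-S+\sum_{i\in\mathcal T}\frac t{a_i+t}\in(0,\delta],\qquad r(t):=\tfrac14\,t\sqrt{\psi(t)} .$$
The function $r$ is increasing, and
$$\gamma^{3/2}r(t)\le r(\gamma t)\le\gamma\, r(t),\qquad 0<\gamma\le1. \tag{1}$$

**Lemma 1 (Localization).** Let $\delta\ge S$ and $\|h-h_*\|\le r(t)$. Then $h_*\in B_t(h)$, and every $u\in B_t(h)$ satisfies
$$\|u-h_*\|_1\le\sqrt\delta\,\Big(5r(t)+\tfrac94\|u-h_*\|\Big).$$

*Proof.* See Appendix A. ∎

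## 5. Convergence properties

**Assumptions.**

1. The noise is i.i.d. and independent of the inputs, with $|v_n|\le\epsilon$ almost surely and $\mathbb P(|v_n|<\epsilon)>0$.
2. The inputs follow either model of Section 2, and one of the following holds:
   - (a) The input law has full support.
   - (b) Its support contains a neighborhood of the origin, and $\mathbb P(\epsilon-t<|v_n|<\epsilon)>0$ for every $t>0$.
3. The sequence $(\epsilon'_n)$ is deterministic and converges to some $\epsilon'>0$.

**Theorem 1 (Global convergence).** Under these assumptions, the following hold for every $h_0$ and every $q$.

1. If $\delta>\delta_*(\epsilon')$, in particular if $\delta=S$, then $h_n\to h_*$ almost surely. There is a random time $n_*$, with $\mathbb P(n_*>n)\le Ce^{-cn}$, such that $h_*\in B_n$ and $\|e_{n+1}\|\le\|e_n\|$ for all $n\ge n_*$.
2. If, in addition, $\mathbb P(|v_n|>\epsilon-t)\ge ct^\nu$ for some $\nu>0$ and all small $t>0$, then $\mathbb E\|e_n\|^2=\mathcal O(n^{-2/\nu})$.
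3. If $\delta<\delta_*(\epsilon')$, no trajectory converges to $h_*$.

*Proof.* See Appendix B. ∎

**Remark 1.** Part 1 proves (H1), with $h_*\in\Omega$. It yields all four conclusions of [1, Theorem 2] without (H3) and (H4), and identifies the limit. In fact, (H3) fails almost surely here. By Lemma 3 below, every $h\ne h_*$ has a neighborhood that is missed by infinitely many hyperslabs, so $\Omega=\{h_*\}$.

**Remark 2.** Uniform noise on $[-\epsilon,\epsilon]$ gives $\nu=1$ and a mean squared error of order $n^{-2}$. This order is minimax optimal when $\mathbb E\|x_0\|<\infty$. Indeed, moving $h_*$ by $e$ changes the law of $n$ measurements by at most $n\,\mathbb E|x_0^\top e|/(2\epsilon)$ in total variation; compare [8].

## 6. Finite-time performance

The next result is deterministic and allows arbitrary noise. Assume $x_j\neq0$, and let $\beta_n$ be the largest eigenvalue of $\sum_{j\in\mathcal J_n}\omega_j^{(n)}x_jx_j^\top/\|x_j\|^2$. Put
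$$r_n:=r(\epsilon'_n),\qquad\mathcal C:=\{e:\ \|e\|_1\le20\sqrt\delta\,\|e\|\}.$$

**Theorem 2 (Linear convergence).** Let $\delta\ge S$, $h_0=0$, $r_0\ge\|h_*\|$, $\alpha\in(0,1]$ and $\kappa:=(\epsilon'')^2\alpha/2$. Suppose that for every $n<N$:

1. $\epsilon'_{n+1}\ge(1-\kappa/3)\epsilon'_n$.
2. Either $h_*\in H_j$ for all $j\in\mathcal J_n$, or $\mu_n\beta_n\le2-\epsilon''$.
3. $e^\top\big(g_n(h_*+e)-g_n(h_*)\big)\ge\alpha\beta_n\|e\|^2$ for all $e\in\mathcal C$ with $\|e\|\ge r_n/2$.
4. $|e^\top g_n(h_*)|\le\frac14\kappa\beta_nr_n\|e\|$ for all $e\in\mathcal C$.

Then $h_*\in B_n$ and $\|e_n\|\le r_n$ for all $n\le N$.

For noiseless data and $\epsilon=0$, conditions 2 and 4 are automatic, and condition 3 is the usual restricted eigenvalue condition.

**Corollary 1 (Gaussian inputs).** Let the $x_j$ be i.i.d. $\mathcal N(0,I_L)$, let $\omega_j^{(n)}=1/q$, $h_0=0$ and $S\le\delta\le L$. Let the noise be any fixed sequence such that, in each window, its mean square is at most $\sigma^2$ and at least $pq$ of its terms satisfy $|v_j|\ge\epsilon$, where $p>0$. For $\vartheta\in(0,1)$, put
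$$\Lambda:=\delta\log(eL/\delta)+\log(N/\vartheta).$$
There are $c,C$, depending only on $p$ and $\epsilon''$, with the following property. If $C\Lambda\le q\le cL$ and
$$r_0\ge\|h_*\|,\qquad\epsilon'_{n+1}\ge(1-cq/L)\,\epsilon'_n,\qquad r_n\ge C\sigma\sqrt{\Lambda/q}\qquad(n<N),$$
then, with probability at least $1-\vartheta$, $\|e_n\|\le r_n$ for all $n\le N$.

*Proofs.* See Appendix C. ∎

**Remark 3.** Take noiseless data, $\epsilon=0$, $\delta=S$ and $\epsilon'_n=(1-cq/L)^n\epsilon'_0$. By (1), $\|e_n\|\le(1-cq/L)^nr_0$. Optimizing $q$ shows that the error falls to $\gamma r_0$, with high probability, after
$$\mathcal O\Big(S\log(eL/S)+\sqrt{L\log(1/\gamma)}\Big)$$
measurements, provided that this number is at most $cL$. The starting value $\epsilon'_0=5\|h_*\|$ is always admissible. An overestimate of $\epsilon'_0$ enters only through the logarithm.

**Remark 4.** For Gaussian noise and $\epsilon$ proportional to its standard deviation, as in the experiments of [1], the noise conditions hold with probability at least $1-Ne^{-cq}$. For $\delta$ of order $S$ and $N\le L$, the error can then be driven to $\mathcal O(\sigma\sqrt{S\log(eL/S)/q})$. This is the minimax order for $q$ measurements [16]. If $\delta\ge2S$, then $r(t)$ is comparable to $t\sqrt\delta$, so the schedule needs only $\sigma$ and an upper bound on $\|h_*\|$. For $\delta=S$, the final value of $\epsilon'_n$ also depends on the magnitudes $a_i$.

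## 7. Sensitivity to the window length and the weights

The time scale $L/q$ in Corollary 1 cannot be improved.

**Theorem 3 (Lower bound).** Let $h_0=0$ and $|v_j|\le\epsilon$. Let the radius and the positive weights of the balls be arbitrary. Suppose that $\|u_{\mathcal T}\|\le\varrho\|u\|$ for every $u\in\operatorname{span}\{x_j:j\in\mathcal J_n\}$ and every $n<N$. Then
$$\|e_N\|\le\tfrac12\|h_*\|\quad\Longrightarrow\quad N\ge\frac{\epsilon''}{32\varrho^2}.$$
For i.i.d. $\mathcal N(0,I_L)$ inputs and $q\le L/4$, with probability at least $1-1/L$, halving the error requires $N\ge cL/(q+S+\log L)$.

In particular, when $S\le\sqrt L$, every configuration needs at least $c\sqrt L$ measurements.

The last result concerns schedules that stay within fixed bounds, including the schedule of [1].

**Theorem 4 (Bounded schedules).** Let the $x_j$ be i.i.d. $\mathcal N(0,I_L)$, and let the noise be independent of them, with $|v_j|\le\epsilon$. Let $h_0=0$, $\omega_j^{(n)}=1/q$, $\delta\ge S$ and $0<\epsilon'\le\epsilon'_n\le\bar\epsilon'$.

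1. Let $q=1$, and let $\|h_*\|$ exceed a constant depending only on $\delta,\epsilon,\bar\epsilon',\epsilon''$. There is $c>0$, independent of $L$, such that for all large $L$,
$$\mathbb P\big(\|h_n\|_\infty\le\epsilon'\ \text{ for all }n\le e^{cL}\big)\ge1-e^{-cL}.$$
2. Let $a:=\|h_*\|_\infty\ge\bar\epsilon'$ and $\ell:=\log(2LN/\vartheta)$. There are $c,C$, depending only on $\epsilon''$, such that if $\epsilon\le c\epsilon'$ and $C(\delta a/\epsilon')^2\ell\le q\le cL\epsilon'/a$, then with probability at least $1-\vartheta$,
$$\|e_n\|_\infty\le a(1-cq/L)^n+C\big(\epsilon+\delta a\sqrt{\ell/q}\big),\qquad n\le N.$$

*Proofs.* See Appendix D. ∎

Thus, for a fixed large signal and small noise, the original algorithm reaches accuracy $\epsilon'$ in $\mathcal O(\sqrt L)$ measurements when $q=\lceil\sqrt L\rceil$. It needs exponentially many when $q=1$. In particular, the time $n_*$ in Theorem 1 has no general bound that is polynomial in $L$.

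## 8. Conclusions

APWL1 converges to the true vector with no assumption on its trajectory, for every radius above a sharp threshold. With slowly varying weights, it attains the compressed sensing sample size plus an unavoidable $\sqrt L$ term. Two questions are not settled here: convergence at the single value $\delta=\delta_*(\epsilon')$, and the shortest window that makes the original schedule fast.

## Appendix A. Preliminaries

For a ball $B$ with weights $w_i>0$, the optimality conditions give a $\tau\ge0$ such that
$$[P_Bz]_i=\operatorname{sgn}(z_i)(|z_i|-\tau w_i)_+,\qquad\text{with }\sum_iw_i|[P_Bz]_i|=\delta\text{ if }\tau>0. \tag{2}$$
Thus $P_B$ is a *shrinkage*: each coordinate moves toward zero without crossing it. The projection is jointly continuous in $z$ and the weights.

Write $b_n:=z_n-h_{n+1}$, $d_j:=d(h_n,H_j)$ and $D_n:=\mathcal M_n\sum_j\omega_j^{(n)}d_j^2$. Call $H_j$ *active* if $d_j>0$.

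**Lemma 2.** Suppose that $h_*\in H_j$ for all $j\in\mathcal J_n$.

1. We have $\|z_n-h_n\|^2\le4D_n$. If some hyperslab is active, then $D_n\ge\min\{d_j^2:d_j>0\}$. If $H_j$ is the only active one, then $z_n=h_n+\lambda_n(P_{H_j}h_n-h_n)$.
2. We have
$$\|e_{n+1}\|^2\le\|e_n\|^2-\epsilon''D_n-\|b_n\|^2+2\sum_{i\in\mathcal T}a_i|b_{n,i}|. \tag{3}$$
The last term may be omitted if $h_*\in B_n$.

*Proof.* The projection inequality gives $e_n^\top g_n(h_n)\ge\sum_j\omega_j^{(n)}d_j^2$. Hence $g_n(h_n)=0$ only if no hyperslab is active. Expanding squares gives
$$\|z_n-h_n\|^2=\lambda_n^2D_n,\qquad\|z_n-h_*\|^2\le\|e_n\|^2-\lambda_n(2-\lambda_n)D_n,$$
and $\lambda_n(2-\lambda_n)\ge\epsilon''$. Since $\|g_n(h_n)\|\le\sum_j\omega_j^{(n)}d_j$, the number $\sqrt{D_n}$ is at least a weighted mean of the positive $d_j$. With one active hyperslab, $\mathcal M_n=1/\omega_j^{(n)}$.

Finally, $\|e_{n+1}\|^2=\|z_n-h_*\|^2-\|b_n\|^2-2b_n^\top e_{n+1}$. By (2), $b_n^\top h_{n+1}\ge0$, which gives (3). If $h_*\in B_n$, then $b_n^\top e_{n+1}\ge0$. ∎

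**Proof of Lemma 1.** Put $e:=h-h_*$, $f:=u-h_*$ and $w_i:=1/(|h_i|+t)$, with subscripts here denoting coordinates. For $i\in\mathcal T$,
$$w_ia_i-\frac{a_i}{a_i+t}\le w_i|e_i|\le\frac{2|e_i|}{a_i+t}+\frac{2e_i^2}{t^2}.$$
For the second inequality, distinguish whether $|e_i|\le(a_i+t)/2$. Since $\sum_{\mathcal T}(a_i+t)^{-2}\le\psi/t^2$, summation gives
$$\sum_{\mathcal T}w_ia_i\le\delta_*(t)+\psi/2+\psi/8<\delta .$$
Hence $h_*\in B_t(h)$.

For $i\in\mathcal T$ we also have $w_i|u_i|\ge a_i/(a_i+t)-(|e_i|+|f_i|)/t$. As $u\in B_t(h)$, it follows that
$$t\sum_{i\notin\mathcal T}w_i|u_i|\le t\psi+\sqrt S\,(\|e\|+\|f\|).$$
Outside $\mathcal T$, $1=tw_i+w_i|e_i|$. Therefore
$$\|f\|_1\le\sqrt S\|f\|+t\psi+\sqrt S(\|e\|+\|f\|)+\|e\|\|f\|/t .$$
Now use $S\le\delta$, $t\psi\le4\sqrt\delta\,r(t)$ and $\|e\|/t\le\sqrt\delta/4$. ∎

## Appendix B. The proof of Theorem 1

For part 3, suppose that $h_n\to h_*$. Passing to the limit in the inclusion $h_{n+1}\in B_n$ gives $\delta_*(\epsilon')\le\delta$.

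From now on, let $\delta>\delta_*(\epsilon')$. By continuity, there are $\rho>0$ and $n_0$ such that $h_*\in B_{\epsilon'_n}(h)$ whenever $n\ge n_0$ and $\|h-h_*\|\le\rho$. Let $n_*$ be the first $n\ge n_0$ with $\|e_n\|\le\rho$. By Lemma 2 and induction, $h_*\in B_n$ and $\|e_{n+1}\|\le\|e_n\|$ for $n\ge n_*$. Since $2a|b|\le b^2/2+2a^2$, inequality (3) also gives
$$\|e_{n+1}\|^2\le\|e_n\|^2-\tfrac{\epsilon''}2\big(D_n+\|b_n\|^2\big)+2\|h_*\|^2\,\mathbf 1_{\{n<n_*\}}. \tag{4}$$

Let $\mathcal F_n$ be generated by the data before time $n$, and put $m:=L+q$. In both input models, the hyperslabs indexed by $\mathcal J_{n+m-1}$ are independent of $\mathcal F_n$. A *word* is a finite sequence of data in the support of their law. Every neighborhood of a word has positive probability. Fix a point $\bar v_0$ in the support of the noise with $|\bar v_0|<\epsilon$.

### B.1. Words that cause a small step toward $h_*$

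**Lemma 3.** Let $h\ne h_*$ and $e:=h-h_*$. There are $\theta_0>0$, an open ball $U$ centered at $h$, and words $W_\theta$ of fixed length, continuous in $\theta\in[0,\theta_0]$, with the following properties.

1. Each word begins and ends with $m$ copies of $(0,\bar v_0)$.
2. One hyperslab $H^\theta$ formed from $W_\theta$ satisfies
$$P_{H^\theta}u=u-\Big(\frac{e^\top(u-h_*)}{\|e\|^2}-1+\theta\Big)_+e,\qquad u\in U.$$
3. Every other hyperslab formed from $W_\theta$ has its defining inequality strict on $\overline U$.

*Proof.* Choose $\bar v$ in the support of the noise with $|\bar v|<\epsilon$. Put
$$c_\theta:=\pm\frac{\epsilon-|\bar v|}{(1-\theta)\|e\|^2},\qquad\theta\le\tfrac12,$$
with sign opposite to that of $\bar v$ (either sign if $\bar v=0$). Under Assumption 2(b), take $|\bar v|$ so close to $\epsilon$ that the inputs below lie in the support.

Between the two blocks of zeros, insert the following inputs, all with noise $\bar v$. In the first model, insert the single input $c_\theta e$. In the second, insert the coordinates of $c_\theta e$ in reverse order, followed by $L-1$ zeros.

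Exactly one regressor equals $c_\theta e$. Within the halfspace $e^\top(u-h_*)>0$, its hyperslab is given by $e^\top(u-h_*)\le(1-\theta)\|e\|^2$. This proves property 2.

Every other regressor $x$ is zero or a truncated shift of $c_\theta e$. A nonzero finitely supported sequence is not proportional to a shift of itself. The Cauchy–Schwarz inequality is therefore strict, and $|x^\top e|<|c_0|\|e\|^2=\epsilon-|\bar v|$ at $\theta=0$. Property 3 follows by continuity. ∎

### B.2. A drift inequality

Call a window *$s$-separating for $h$* if each of its hyperslabs either contains $\mathbb B(h,s)$ or is at distance at least $2s$ from $h$, and the latter occurs at least once. Let $p(h,s)$ be the probability of this event, and put $\Phi(h):=\sup_{s>0}s^2p(h,s)$.

Let $A:=\sum_{k=n}^{n+m-1}(D_k+\|b_k\|^2)$. Lemma 2 gives $\|h_{n+m-1}-h_n\|^2\le5mA$. Suppose that $\mathcal J_{n+m-1}$ is $s$-separating for $h_n$. If $\|h_{n+m-1}-h_n\|>s$, then $A\ge s^2/(5m)$. Otherwise, some hyperslab is active at time $n+m-1$, and all active ones are at distance at least $s$. Then $A\ge D_{n+m-1}\ge s^2$. Summing (4), we obtain
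$$\mathbb E\big[\|e_{n+m}\|^2\mid\mathcal F_n\big]\le\|e_n\|^2-\frac{\epsilon''}{10m}\Phi(h_n)+2m\|h_*\|^2\,\mathbf 1_{\{n<n_*\}}. \tag{5}$$

**Lemma 4.** Write $t:=\|h-h_*\|$.

1. $\Phi$ is bounded away from zero on compact sets not containing $h_*$.
2. $\Phi(h)\ge ct^2$ for large $t$.
3. Under the hypothesis of Theorem 1(2), $\Phi(h)\ge ct^{2+\nu}$ for small $t$.

*Proof.* For part 1, take the window of $W_{\theta_0}$ that ends with $H^{\theta_0}$. For some $s>0$, all nearby windows are $s$-separating for all points near $h$. Compactness completes the argument.

For the other parts, let $u$ be a unit vector. The $q$ numbers $x_j^\top u$ of a window are nonzero linear forms in the inputs. Some inputs near the origin make all of them nonzero, and a change of sign makes the last one positive. By compactness of the sphere, there are $c_1,C_1,p_1>0$, independent of $u$, such that with probability at least $p_1$,
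$$\|x_j\|\le C_1\ \text{ and }\ |x_j^\top u|\ge c_1\ \text{ throughout the window, and the last }x_j^\top u\text{ is positive.}$$
Take $u=(h-h_*)/t$. On this event, all the hyperslabs are at distance at least $(c_1t-2\epsilon)/C_1$ from $h$. This proves part 2.

For part 3, the last noise sample lies within $c_1t/2$ of $-\epsilon$, or within $c_1t/2$ of $\epsilon$, with probability at least $ct^\nu$. Choose $u=(h-h_*)/t$ in the first case and its negative in the second. The last hyperslab is then at distance at least $2s:=c_1t/(2C_1)$ from $h$. With a fixed positive probability, the other noise samples are close to $\bar v_0$. For small $t$, their hyperslabs then contain $\mathbb B(h,s)$. ∎

### B.3. Reaching the neighborhood of $h_*$

**Lemma 5.** For every $R_1$, there are $N,n_1$ and $p>0$ such that $\mathbb P(n_*\le n+N\mid\mathcal F_n)\ge p$ whenever $n\ge n_1$ and $\|e_n\|\le R_1$.

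*Proof.* Let $Q$ be the box whose $i$-th side is the segment between $0$ and $h_{*,i}$. A shrinkage never increases $d(\cdot,Q)$. Put
$$R^2:=R_1^2+2m\|h_*\|^2,\qquad K:=\{h:\ d(h,Q)\le R\}.$$

Fix a neighborhood of $(0,\bar v_0)$ so small that every hyperslab formed from data in it contains all points within distance $1$ of $K$. Call a time *quiet* if the preceding $m$ data lie in this neighborhood. If $\|e_n\|\le R_1$, then with a fixed positive probability the time $n+m$ is quiet, and $h_{n+m}\in K$ by (4).

Call $h$ *good* if there are a neighborhood of $h$, an integer $N$ and a $p>0$ with the following property. At every sufficiently late quiet time $n$ at which $h_n$ is in that neighborhood, $\mathbb P(n_*\le n+N\mid\mathcal F_n)\ge p$. The good points form an open set containing $h_*$, and the constants can be chosen uniformly on its compact subsets. It suffices to prove that every point of $K$ is good.

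Put $\Gamma(u):=P_{B_{\epsilon'}(u)}u$. We use two rules for a point $h\in K\setminus\{h_*\}$.

*Rule 1: if $\Gamma(h)$ is good, so is $h$.* One further datum near $(0,\bar v_0)$ keeps the time quiet and activates no hyperslab. At late times, it carries points near $h$ to points near $\Gamma(h)$.

Next suppose that $\Gamma(h)=h$, and take $U$ from Lemma 3, with radius at most $1$. Consider the following recursion along $W_\theta$, started at $h$. During the $q$ steps in which $H^\theta$ is in the window, apply
$$u\mapsto P_{B_{\epsilon'}(u)}\big(u+\lambda(P_{H^\theta}u-u)\big),$$
with any $\lambda\in[\epsilon'',2-\epsilon'']$ at each step. At the other steps, apply $\Gamma$. The possible endpoints form a compact set $O_\theta$. At $\theta=0$ the recursion stays at $h$. Hence all its points, including the arguments of the ball projections, tend uniformly to $h$ as $\theta\to0$.

*Rule 2: if $O_\theta$ consists of good points for all small $\theta>0$, then $h$ is good.* Fix such a $\theta$ for which the recursion stays in $U$. Start the actual algorithm near $h$ at a late quiet time, and suppose that the next data are close to $W_\theta$. This event has a fixed positive probability. By continuity and induction on the steps, the iterates remain in $U$, where only the perturbed $H^\theta$ can be active. By Lemma 2(1), they follow a small perturbation of the above recursion, whatever the $\omega_j^{(n)}$ are. They end near $O_\theta$ at a quiet time, which proves the rule.

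Suppose now that the compact set $F$ of points of $K$ that are not good is nonempty. Let $d_0:=\min_Fd(\cdot,Q)$.

*Case $d_0>0$.* Among the minimizers, choose $h$ of least norm. By Rule 1, $\Gamma(h)$ is not good. It is a shrinkage of $h$, so it is also a minimizer, and hence $\Gamma(h)=h$. The function $d(\cdot,Q)$ is continuously differentiable near $h$. Because $h_*\in Q$, its derivative at $h$ in the direction $e=h-h_*$ is
$$(h-P_Qh)^\top(h-h_*)/d_0\ge d_0>0 .$$
For small $\theta>0$, every hyperslab step of the recursion moves along $-e$ within a region where this derivative is positive. The first such step has positive length. The ball projections do not increase $d(\cdot,Q)$. Thus $d(\cdot,Q)<d_0$ on $O_\theta$, so all points of $O_\theta$ are good. Rule 2 contradicts $h\in F$.

*Case $d_0=0$.* Choose $h\in F\cap Q$ closest to $h_*$. Since $h\in Q$,
$$\sum_i\frac{|h_i|}{|h_i|+\epsilon'}\le\delta_*(\epsilon')<\delta .$$
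Hence $\Gamma(h)=h$, and the ball projections act as the identity near $h$. For small $\theta>0$, every point of $O_\theta$ has the form $h-s(h-h_*)$ with $0<s<1$. Such a point lies in $Q$ and is closer to $h_*$, so it is good. Rule 2 again gives a contradiction. ∎

### B.4. Completion of the proof

By (5) and Lemma 4(2), $\mathbb E[\|e_{n+m}\|^2\mid\mathcal F_n]\le(1-c)\|e_n\|^2+C$. Thus there is $C_0>0$ such that, for every sufficiently large multiple $N$ of $m$,
$$\mathbb E[\|e_{n+N}\|^2\mid\mathcal F_n]\le\tfrac12\|e_n\|^2+C_0 .$$
Take $N$ large enough for Lemma 5 with $R_1^2=4C_0$, and put
$$V_n:=\Big(1+\frac p{6C_0}\|e_n\|^2\Big)\mathbf 1_{\{n<n_*\}} .$$
Let $n\ge n_1$. If $\|e_n\|^2\le4C_0$, then $\mathbb E[V_{n+N}\mid\mathcal F_n]\le(1-p/2)V_n$. Otherwise, the same holds with the factor $(1+p/2)/(1+2p/3)<1$. Consequently, $\mathbb P(n_*>n)\le Ce^{-cn}$.

On $\{n_*\le k\}$, inequality (5) shows that $\sum_l\Phi(h_{k+lm})<\infty$ almost surely. Lemma 4(1) and the monotonicity of $\|e_n\|$ give $e_n\to0$. This proves part 1.

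For part 2, Lemma 4 gives $\Phi(h)\ge c\|h-h_*\|^{2+\nu}$ on $\mathbb B(h_*,\rho)$. Let $u_l:=\mathbb E[\|e_{k+lm}\|^2\mathbf 1_{\{n_*\le k\}}]$. By (5) and Jensen's inequality,
$$u_{l+1}\le u_l-cu_l^{1+\nu/2},$$
so $u_l\le Cl^{-2/\nu}$ uniformly in $k$. Take $k=\lfloor n/2\rfloor$. By (4), the event $\{n_*>k\}$ contributes at most $(\|e_0\|^2+2n\|h_*\|^2)Ce^{-ck}$ to $\mathbb E\|e_n\|^2$. ∎

## Appendix C. The proofs of Theorem 2 and Corollary 1

With $\operatorname{st}(s):=\operatorname{sgn}(s)(|s|-\epsilon)_+$, we have
$$g_n(h_*+e)=\sum_{j\in\mathcal J_n}\omega_j^{(n)}\operatorname{st}(x_j^\top e-v_j)\frac{x_j}{\|x_j\|^2}. \tag{6}$$

### C.1. The proof of Theorem 2

We show by induction that $\|e_n\|\le r_n$ and $\|e_n\|_1\le10\sqrt\delta\,r_n$. Both bounds hold at $n=0$. The first implies $h_*\in B_n$, by Lemma 1.

If $g_n(h_n)\ne0$, then (6) gives $\mathcal M_n\ge1/\beta_n$. If $g_n(h_n)=0$, we may replace $\mu_n$ by $1/\beta_n$ without changing the update. Hence $\mu_n\beta_n\ge\epsilon''$.

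Put $\Delta:=g_n(h_n)-g_n(h_*)$. Then
$$\mu_n\|\Delta\|^2\le(2-\epsilon'')\,e_n^\top\Delta .$$
Under the first alternative of condition 2, this follows from $g_n(h_*)=0$ and $e_n^\top g_n(h_n)\ge\sum_j\omega_j^{(n)}d_j^2$. Under the second, note that $\operatorname{st}$ is nondecreasing and $1$-Lipschitz. Thus $\Delta=Ae_n$ for a symmetric matrix with $0\preceq A\preceq\beta_nI$, and the inequality again follows.

Consequently, $f:=e_n-\mu_n\Delta$ satisfies $\|f\|^2\le\|e_n\|^2-\epsilon''\mu_ne_n^\top\Delta$. If $\|e_n\|\ge r_n/2$, then $e_n\in\mathcal C$, and condition 3 gives $\|f\|\le(1-\kappa)r_n$. Otherwise, $\|f\|\le r_n/2\le(1-\kappa)r_n$.

Since $h_*\in B_n$, the projection inequality gives
$$\|e_{n+1}\|^2\le e_{n+1}^\top(z_n-h_*)=e_{n+1}^\top f-\mu_ne_{n+1}^\top g_n(h_*).$$
If $\|e_{n+1}\|\ge r_n/2$, Lemma 1 puts $e_{n+1}$ in $\mathcal C$. By conditions 2 and 4, the last term is then at most $\frac12\kappa r_n\|e_{n+1}\|$. In every case, therefore, $\|e_{n+1}\|\le(1-\kappa/2)r_n$.

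By (1) and condition 1, $r_{n+1}\ge(1-\kappa/2)r_n\ge\frac34r_n$. Finally, Lemma 1 gives $\|e_{n+1}\|_1\le\frac{29}4\sqrt\delta\,r_n\le10\sqrt\delta\,r_{n+1}$. ∎

### C.2. The proof of Corollary 1

Besides symmetrization and the contraction principle, we use three standard facts [17, 18].

- **(F1)** The singular values of a standard Gaussian $k\times l$ matrix, $k\le l$, lie within $\sqrt k+t$ of $\sqrt l$ with probability at least $1-2e^{-t^2/2}$.
- **(F2)** A $1$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2}$.
- **(F3)** For $G\sim\mathcal N(0,I_L)$, the width $W:=\mathbb E\sup\{G^\top e:\ e\in\mathcal C,\ \|e\|=1\}$ satisfies $W^2\le C\delta\log(eL/\delta)$.

Fix a window. We verify conditions 2–4 of Theorem 2, with $\epsilon''/2$ in place of $\epsilon''$, outside an event of probability $\vartheta/N$. A union bound then proves the corollary.

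*Condition 2.* Since $q\le cL$, (F1) shows that the Gram matrix of the vectors $x_j/\|x_j\|$ has all its eigenvalues in $[1-\eta,1+\eta]$, where $\eta:=\epsilon''/10$. It also gives $L/2\le\|x_j\|^2\le2L$. When $g_n(h_n)\neq0$, the ratio $\mathcal M_n/q$ is the reciprocal of a Rayleigh quotient of this matrix. Hence
$$1/q\le\beta_n\le2/q,\qquad q/2\le\mathcal M_n\le2q,\qquad\mu_n\beta_n\le(2-\epsilon'')\frac{1+\eta}{1-\eta}\le2-\frac{\epsilon''}2. \tag{7}$$
When $g_n(h_n)=0$, condition 2 holds because $\beta_n\le1$.

*Condition 3.* Choose $k\ge pq$ indices with $|v_j|\ge\epsilon$. For these, put $\tilde x_j:=x_j$ if $v_j\le-\epsilon$, and $\tilde x_j:=-x_j$ otherwise. Then
$$\big(\operatorname{st}(x_j^\top e-v_j)-\operatorname{st}(-v_j)\big)\,x_j^\top e\ge(\tilde x_j^\top e)_+^2 .$$
For the remaining indices, the left side is nonnegative. Let
$$Z:=\inf\Big\{\sum_j(\tilde x_j^\top e)_+:\ e\in\mathcal C,\ \|e\|=1\Big\}.$$
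Symmetrization and contraction give $\mathbb EZ\ge k/\sqrt{2\pi}-2\sqrt k\,W$. Also, $Z$ is $\sqrt k$-Lipschitz in the Gaussian inputs. By (F2), (F3) and $q\ge C\Lambda$, we have $Z\ge k/4$ with the required probability. By (6) and Cauchy–Schwarz, the left side of condition 3 is at least
$$\frac{Z^2}{2Lqk}\|e\|^2\ge\frac p{32L}\|e\|^2 .$$
Thus condition 3 holds with $\alpha=pq/(64L)$.

*Condition 4.* By (6) and (7), $\|g_n(h_*)\|^2\le4\sigma^2/(qL)$. The law of $g_n(h_*)$ is rotation invariant, so its direction is distributed as $G/\|G\|$. By (F2) and (F3), with the required probability,
$$|e^\top g_n(h_*)|\le\frac{C\sigma\sqrt\Lambda}{L\sqrt q}\|e\|\qquad\text{for all }e\in\mathcal C.$$
Since $\kappa\beta_n\ge c/L$, condition 4 follows from $r_n\ge C\sigma\sqrt{\Lambda/q}$. ∎

## Appendix D. The proofs of Theorems 3 and 4

### D.1. The proof of Theorem 3

Put $A:=\sum_{n<N}\|z_n-h_n\|^2$. Define $u\in\mathbb R^{\mathcal T}$ by $u_i:=\sum_{n<N}|z_{n,i}-h_{n,i}|$. Each $z_n-h_n$ lies in the span of the current window, so $\|u\|\le\varrho\sqrt{NA}$.

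By (2), $|h_{n+1,i}|+|b_{n,i}|=|z_{n,i}|$. Since $h_0=0$, summation gives
$$|h_{N,i}|+\sum_{n<N}|b_{n,i}|\le u_i .$$
If $\|e_N\|\le\|h_*\|/2$, it follows that $\|u\|\ge\|h_*\|/2$, and hence $A>0$. Summing (3) now gives
$$\tfrac{\epsilon''}4A\le\|h_*\|^2+2\|h_*\|\|u\|\le8\|u\|^2\le8\varrho^2NA .$$
This is the first claim.

For the second, let $X$ be the $q\times L$ matrix of a window, and let $X_{\mathcal T}$ consist of its columns in $\mathcal T$. One may take for $\varrho$ the maximum of $s_{\max}(X_{\mathcal T})/s_{\min}(X)$ over the windows. Applying (F1) with $t=3\sqrt{\log L}$ to the first $L$ windows gives $\varrho^2\le C(q+S+\log L)/L$ for large $L$. The cases $N>L$ and $L$ bounded are trivial. ∎

### D.2. The proof of Theorem 4(1)

We compare each coordinate with a reflected random walk of negative drift, using exponential moments as in [19].

Put $K:=40/\epsilon''$, $p:=\frac12\mathbb P(|\mathcal N(0,1)|\ge K)$ and $b:=2\delta\bar\epsilon'$. Call $x$ *typical* if $L/2\le\|x\|^2\le2L$ and at least $pL$ of its coordinates have magnitude at least $K$. For large $L$, an input is atypical with probability at most $e^{-cL}$.

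Suppose that $\|h_k\|_\infty\le\epsilon'$ for all $k\le n$, and that $x_n$ is typical. The ball constraints give $\|h_n\|_1\le b$ and $\|h_{n+1}\|_1\le b$. The thresholds $\tau w_i$ in (2) lie in $[\bar\tau/2,\bar\tau]$, where $\bar\tau:=\tau/\epsilon'_n$. Moreover, $z_n=h_n+tx_n$ for a scalar $t$ with
$$\tfrac{\epsilon''}2\big(|x_n^\top e_n|-2\epsilon\big)\le L|t|\le4|x_n^\top e_n| .$$
If $|x_{n,i}|\ge K$, then $|h_{n+1,i}|\ge K|t|-|h_{n,i}|-\bar\tau$. Summing over these coordinates gives $\bar\tau\ge K|t|-2b/(pL)$. Hence, for every $i$,
$$L|h_{n+1,i}|\le\big(L|h_{n,i}|+Z_{n,i}\big)_+,\qquad Z_{n,i}:=4|x_n^\top e_n||x_{n,i}|-10|x_n^\top e_n|+20\epsilon+b/p .$$

Given the past, $x_n^\top e_n$ is $\mathcal N(0,\|e_n\|^2)$, and $\|e_n\|$ is within $b$ of $\|h_*\|$. The conditional mean of $Z_{n,i}$ is therefore at most
$$\big(4-10\sqrt{2/\pi}\big)\|e_n\|+20\epsilon+b/p,$$
which is at most $-1$ when $\|h_*\|$ is large enough. Its conditional subexponential norm is bounded independently of $L$. Thus there are $\gamma>0$ and $\theta<1$, independent of $L$, such that the conditional mean of $e^{\gamma Z_{n,i}}$ is at most $\theta$.

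Let $E_n$ be the event that $\|h_k\|_\infty\le\epsilon'$ and $x_k$ is typical for all $k<n$. The numbers $u_n:=\mathbb E[e^{\gamma L|h_{n,i}|}\mathbf 1_{E_n}]$ satisfy $u_0=1$ and $u_{n+1}\le1+\theta u_n$. By Markov's inequality,
$$\mathbb P\big(E_n\cap\{\|h_n\|_\infty>\epsilon'\}\big)\le\frac{Le^{-\gamma\epsilon'L}}{1-\theta}.$$
A union bound over $n\le e^{cL}$, with $c$ small enough, completes the proof. ∎

### D.3. The proof of Theorem 4(2)

Write
$$z_n-h_*=(1-\eta_n)e_n+\eta_nf_n,\qquad\eta_n:=\mu_n/L,\qquad f_n:=e_n-Lg_n(h_n).$$
If $g_n(h_n)=0$, we may take $\mu_n=q$. By (7) and $q\le cL\epsilon'/a$, we have $cq/L\le\eta_n<\epsilon'/(3a)$.

The vectors $\sqrt L\,x_j/\|x_j\|$ are independent and isotropic, with uniformly sub-Gaussian coordinates. By Bernstein's inequality [18], with the stated probability, every entry of
$$\frac Lq\sum_{j\in\mathcal J_n}\frac{x_jx_j^\top}{\|x_j\|^2}-I$$
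has magnitude at most $C\sqrt{\ell/q}$, for all $n<N$. Also, $|\operatorname{st}(s-v_j)-s|\le2\epsilon$. From (6) and Cauchy–Schwarz we get
$$\|e_n\|_1\le4\delta a\quad\Longrightarrow\quad\|f_n\|_\infty\le\zeta:=C\big(\epsilon+\delta a\sqrt{\ell/q}\big).$$
The hypotheses ensure that $\zeta\le\epsilon'$.

Let $Q$ be the box of Lemma 5. By induction, $h_n$ is within $\ell_\infty$ distance $\zeta$ of $Q$, and $\|h_n\|_1\le3\delta a$. Indeed, these bounds give $\|e_n\|_1\le4\delta a$. Hence $z_n$, and so its shrinkage $h_{n+1}$, is within $\zeta$ of $Q$. The ball constraint gives $\|h_{n+1}\|_1\le\delta(a+\zeta+\bar\epsilon')\le3\delta a$. We also obtain
$$\|z_n-h_n\|_\infty\le\eta_n(a+2\zeta)<\epsilon'. \tag{8}$$

Define the norm $\mathsf N(e):=\|e_{\mathcal T}\|_\infty+2\|e_{\mathcal T^c}\|_\infty$. We claim that $\mathsf N(e_{n+1})\le\mathsf N(z_n-h_*)$. This is clear if $\tau=0$ in (2), so let $\tau>0$.

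By (8), the coordinates in $\mathcal T$ contribute less than $S\le\delta$ to the weighted norm of $h_{n+1}$. That norm equals $\delta$, so some coordinate outside $\mathcal T$ is nonzero. All weights outside $\mathcal T$ are at least $1/(2\epsilon'_n)$. The projection therefore lowers the maximum outside $\mathcal T$ by at least $\tau/(2\epsilon'_n)$. It moves each coordinate in $\mathcal T$ by at most $\tau/\epsilon'_n$. This proves the claim.

Hence $\mathsf N(e_{n+1})\le(1-\eta_n)\mathsf N(e_n)+3\eta_n\zeta$. Since $\mathsf N(e_0)=a$, we conclude that $\|e_n\|_\infty\le a(1-cq/L)^n+3\zeta$. ∎
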